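# A Tight Bound for Minimizing the Total Weighted Completion Time in Concurrent Open Shops with Release Dates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many jobs consist of parts that run at the same time on dedicated machines, and such a job is finished only when its last part is. The *concurrent open shop* is the standard model of this situation. We consider its non-preemptive version with release dates, where the goal is to minimize the total weighted completion time. The best known approximation ratio has been 3 since 2007, and every ratio below 2 is NP-hard to achieve. Our main result closes this gap with a deterministic polynomial-time 2-approximation algorithm. The algorithm also handles precedence constraints on each machine. It therefore gives ratio 2 for the classical problem $1\mid r_j,\mathrm{prec}\mid\sum w_jC_j$, where the best prior ratio was $2+\epsilon$, in time exponential in $1/\epsilon$. We sort the operations using a linear program with ordering variables, and then run list scheduling with a test that decides when an operation may overtake others. Every operation finishes by twice its value in the linear program.

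## I. Introduction

A computation over geographically distributed data sends one task to each site that stores a part of its input. A manufacturer fills an order by producing each requested item on a specialized line. In both cases the parts of a job proceed independently, and the customer waits for the slowest one. Jobs also arrive over time, and a part that has been started often cannot be interrupted.

The concurrent open shop captures these features. Each job has operations on several machines, and operations of the same job may overlap in time. Without release dates, an ordering of the jobs determines the schedule, and the approximability of the problem is known exactly. With release dates and no preemption, a machine faces a further choice. It can start a long operation and risk blocking an urgent one that is about to arrive, or it can wait and lose capacity. Since a job's completion time is a maximum over many machines, it is not enough for each machine to make this choice well on average.

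In this paper, we show that these choices can be made with no loss in the approximation ratio.

### A. Related Work

Without release dates, the concurrent open shop has 2-approximation algorithms based on linear programming [2]–[4] and on the primal-dual method [5]. Sachdeva and Saket [6] proved that ratio $2-\epsilon$ is NP-hard to achieve for every $\epsilon>0$. With release dates, Garg, Kumar and Pandit [3] and Leung, Li and Pinedo [4] obtained ratio 3. The same ratio was later obtained combinatorially [7] and in a more general cluster model [8], but to our knowledge it has not been improved. If preemption is allowed, ratio $2+\epsilon$ follows by randomly stretching a fractional schedule [9], [10].

For $1\mid r_j,\mathrm{prec}\mid\sum w_jC_j$, the ratio went from 3 [11], [12] to $e+\epsilon$ [13], to 2.542 [14], and to $2+\epsilon$ [15]. Jäger and Warode [16] point out that no algorithm with ratio exactly 2 is known. Under a variant of the Unique Games Conjecture, no smaller constant is possible [17].

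Two papers are closest to ours. Shafiee and Ghaderi [1] study preemptive coflow scheduling. They solve a linear program (LP) with ordering variables, sort the coflows by their LP values, and scan the sorted list for flows that can be started. Their analysis rests on the fact that the load of a prefix of the list on any link is at most twice the LP value of its last member. This fact goes back to Queyranne's inequalities [18] and their use in [11], [12], [19], and the ordering variables go back to Potts [20]. We follow the plan of [1]. The main change is that we turn the prefix-load inequality into a test that the scheduler evaluates as it runs.

Sitters and Yang [15] show that greedy list scheduling in LP order already has ratio 2 on one machine if no job is longer than its release date. They handle the remaining jobs by guessing which ones start early. With many machines, these guesses would have to be made for all machines at once, which takes exponential time. We take from [15] the observation that only a job longer than the current time causes trouble, and we replace the guesses by LP variables. Deliberately holding back long jobs is also an established device in online scheduling [21].

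### B. Contribution

Our results are as follows. Table I compares them with prior work.

- **Scheduling algorithm.** We give a deterministic 2-approximation for the non-preemptive concurrent open shop with release dates. This is optimal unless P = NP. The algorithm solves one LP of polynomial size. It allows a separate release date for each operation, precedence constraints on each machine, and operations shared by several jobs.
- **Guarantee for every operation.** Each operation finishes by twice its LP value. Consequently, any random schedule can be replaced by a single schedule in which every operation finishes by twice its expected completion time. The guarantee also carries over to min-max and norm objectives.

**Table I. Approximation ratios for non-preemptive scheduling**

| Problem | Best known | This paper | Lower bound |
|---|---|---|---|
| Concurrent open shop with release dates | $3$ [3], [4], [7] | $2$ | $2-\epsilon$, unless P = NP [6] |
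| $1\mid r_j,\mathrm{prec}\mid\sum w_jC_j$ | $2+\epsilon$ [15] | $2$ | $2-\epsilon$, under a variant of UGC [17] |

## II. System Model and Problem Formulation

### Machines and Operations

There are $n$ operations, each assigned to a given machine. Operation $k$ has a length $p_k>0$ and a release date $r_k\ge0$. All data are rational. Lengths equal to zero are treated in the Appendix. For a set $Q$ of operations, we write $p(Q)=\sum_{k\in Q}p_k$.

### Scheduling Constraints

A machine processes at most one operation at a time. An operation cannot start before its release date and cannot be interrupted. We are also given a partial order $\prec$ that relates only operations on the same machine. If $k\prec l$, then $l$ cannot start until $k$ is complete. We assume that

$$r_l\ge r_k+p_k\qquad\text{whenever }k\prec l. \tag{1}$$

Raising the release dates in topological order enforces (1) and does not change the set of feasible schedules.

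### Total Weighted Completion Time

There are $K$ jobs. A job $J$ is a nonempty set of operations with a weight $w_J\ge0$. If operation $k$ completes at time $C_k$, the objective is to minimize

$$\sum_J w_J\max_{k\in J}C_k .$$

We denote the minimum by $\mathrm{OPT}$.

The concurrent open shop with release dates is the case in which $\prec$ is empty, the jobs are disjoint, and each job has at most one operation per machine. The problem $1\mid r_j,\mathrm{prec}\mid\sum w_jC_j$ is the case of one machine and one operation per job.

## III. Motivations and Challenges

A convex relaxation assigns a target completion time to each operation, and it must accept the average of any collection of feasible schedules. If every operation finishes by twice its target, then so does every job, however many machines it uses. The two usual forms of list scheduling both fail to give this guarantee.

**Example 1 (Following the list strictly).** A machine has $2D$ unit operations released at time $0$ and a unit operation $u$ released at time $D$. Run $u$ in $[D,D+1]$ and the others around it, in random order and without idle time. Every operation has average completion time $D+1$, so the sorted list may begin with $u$. Following that list strictly ends at time $3D+1$.

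**Example 2 (Never waiting).** A machine has an operation of length $D$ released at time $0$ and a unit operation released at time $1$. The unit operation can finish at time $2$. A policy that never leaves the machine idle finishes it at time $D+1$.

Thus an operation must sometimes be allowed to overtake those ahead of it in the list, and must sometimes be held back.

**Limits of preemptive relaxations.** The relaxation in [1] is valid for preemptive schedules, and so are the relaxations used for the concurrent open shop in [3]–[5]. The Appendix shows that no convex relaxation with this property can be rounded within factor 2 for every operation. We therefore need constraints that express non-preemption.

**NP-hardness.** Our problem contains the concurrent open shop without release dates. By [6], it is NP-hard to approximate within $2-\epsilon$ for every $\epsilon>0$.

## IV. Linear Programming (LP) Relaxation

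In the following definitions, all operations belong to one fixed machine. The LP contains a copy of the variables and constraints for every machine.

**Ordering variables.** For distinct operations $k$ and $l$, the variable $\delta_{kl}$ indicates that $k$ is processed before $l$.

**Early-start variables.** Let $R$ consist of $0$ and the release dates. For $t\in R$, define

$$A(t)=\{k:r_k\ge t\},\qquad B(t)=\{k:r_k<t<p_k\}.$$

For $k\in B(t)$, the variable $z_{kt}$ indicates that $k$ starts before time $t$. Let $\Theta(t)=\{t\}\cup\{p_k:k\in B(t)\}$. For $\theta\in\Theta(t)$, define

$$B(t,\theta)=\{k:r_k<t,\ p_k>\theta\}\subseteq B(t),\qquad E(t,\theta)=A(t)\cup B(t,\theta).$$

**Relaxed linear program (LP).** The variables $c_k$ and $f_J$ stand for the completion times of operations and jobs. We minimize $\sum_Jw_Jf_J$ subject to

$$f_J\ge c_k\qquad\text{for }k\in J, \tag{2a}$$

$$c_l\ge c_k+p_l\qquad\text{for }k\prec l, \tag{2b}$$

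$$\delta_{kl}+\delta_{lk}=1\qquad\text{for }k\ne l, \tag{2c}$$

$$c_l\ge t+\sum_{k\in B(t)}(p_k-t)z_{kt}+p_l+\sum_{k\in A(t)\setminus\{l\}}p_k\delta_{kl}\qquad\text{for }t\in R,\ l\in A(t), \tag{2d}$$

$$c_l\ge t\Big(1-\sum_{k\in B(t,\theta)}z_{kt}\Big)+p_l+\sum_{k\in E(t,\theta)\setminus\{l\}}p_k\delta_{kl}\qquad\text{for }t\in R,\ \theta\in\Theta(t),\ l\in E(t,\theta), \tag{2e}$$

$$0\le\delta_{kl}\le1,\qquad 0\le z_{kt}\le 1. \tag{2f}$$

At $t=0$, constraint (2d) is the load constraint of [1]. For $t>0$, the variables $z_{kt}$ express the choice described in the Introduction. Constraint (2d) charges for blocking when a long operation starts early. Constraint (2e) charges for lost capacity when none does.

**Lemma 1.** *Every feasible schedule gives a feasible solution of (LP) in which $c_k=C_k$ and $f_J=\max_{k\in J}C_k$. In particular, the optimal value of (LP) is at most $\mathrm{OPT}$.*

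*Proof.* Give each $\delta_{kl}$ and $z_{kt}$ the value $0$ or $1$ that it indicates. Only (2d) and (2e) need an argument.

An operation of $B(t)$ that starts before $t$ is still running at time $t$. Hence at most one does so. If $k$ is such an operation, no operation of $A(t)$ can start before $k$ completes, which is at time $p_k$ or later. Whether or not such a $k$ exists, no operation of $A(t)$ starts before $t+\sum_{k\in B(t)}(p_k-t)z_{kt}$. Between that time and $C_l$, the machine processes $l$ and all operations of $A(t)$ that run before $l$. This proves (2d).

If no operation of $B(t,\theta)$ starts before $t$, then no operation of $E(t,\theta)$ does, and the same count proves (2e). Otherwise, the first term on the right of (2e) is at most zero. The remaining terms count work done in $[0,C_l]$. ∎

## V. Approximation Algorithm

The algorithm solves (LP), sorts the operations on each machine by their LP values, and schedules each machine separately. Let $(\tilde c,\tilde f,\tilde\delta,\tilde z)$ be the LP solution, and give operation $k$ the *deadline*

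$$d_k=2\tilde c_k .$$

On each machine, number the operations so that $d_1\le d_2\le\cdots$. By (2b), $k\prec l$ implies $k<l$.

**Definition 1 (Slack of a set of operations).** For a set $Q$ of operations on one machine and a time $x\ge0$, let

$$G(Q,x)=\sum_{k\in Q}p_k\big(d_k-\max\{x,p_k\}\big)-p(Q)^2 .$$

The slack is nonincreasing in $x$, and $G(\emptyset,x)=0$. For nonempty $Q$, dividing by $p(Q)$ shows that

$$G(Q,x)\ge0\quad\Longrightarrow\quad x+p(Q)\le\max_{k\in Q}d_k . \tag{3}$$

At $x=0$, the condition $G(Q,x)\ge0$ is Queyranne's inequality for $\tilde c$, and (3) is the prefix-load bound used in [1].

**Definition 2 (Admissible operation).** Let $U$ be the sorted list of the operations of a machine that are unfinished at time $x$. An operation $l\in U$ is *admissible at $x$* if

1. $r_l\le x$ and all predecessors of $l$ under $\prec$ are complete, and
2. $G(Q,x+p_l)\ge0$ for every prefix $Q$ of $U$ that ends before $l$.

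The second condition says that, once $l$ is complete, every prefix it has overtaken has nonnegative slack.

**Algorithm 1 (Deterministic list scheduling with a slack test)**

1. Solve (LP) and set $d_k=2\tilde c_k$ for every operation $k$.
2. On each machine, sort the operations by $d_k$, breaking ties arbitrarily, and set $x=0$.
3. On each machine, repeat the following while some operation is unfinished.
   - If some operation is admissible at $x$, run the first such operation $l$ in $[x,x+p_l]$ and set $x\leftarrow x+p_l$.
   - Otherwise, stay idle until the smallest $t\in R$ with $t>x$, and set $x\leftarrow t$.

Let $\hat C_k$ be the completion time of operation $k$ under Algorithm 1.

**Theorem 1.** *Algorithm 1 runs in polynomial time and returns a feasible schedule with $\hat C_k\le2\tilde c_k$ for every operation $k$. This holds for any feasible solution of (LP) used in Step 1. With an optimal solution, the total weighted completion time is at most $2\,\mathrm{OPT}$.*

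**Corollary 1.** *There are deterministic polynomial-time 2-approximation algorithms for the non-preemptive concurrent open shop with release dates and for $1\mid r_j,\mathrm{prec}\mid\sum w_jC_j$.*

## VI. Proof of Main Results

We fix one machine throughout the analysis and write $a^+=\max\{a,0\}$.

**Definition 3 (Decision times and waits).** A *decision time* is a value of $x$ at which an iteration of Step 3 begins. A *wait* is an interval $[\tau,t]$ that the machine spends idle in a single iteration. Since $t$ is the next element of $R$ after $\tau$, we have $r_k\le\tau$ if and only if $r_k<t$. We call these operations *released* at the wait.

**Definition 4 (Threshold).** For $t\in R$, let $\theta_t$ be the smallest $\theta\in\Theta(t)$ such that $\sum_{k\in B(t,\theta)}\tilde z_{kt}\le1/2$.

The threshold exists because $B(t,\theta)$ is empty for the largest $\theta\in\Theta(t)$. Note that $\theta_t\ge t$.

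### A. Bounded Load for a Collection of Operations

The next lemma gives the threshold its meaning. Operations released at $t$ or later can tolerate being blocked by an operation of length at most $\theta_t$. Operations longer than $\theta_t$ can tolerate being held back until time $t$.

**Lemma 2.** *Let $t\in R$.*

*(i) If $Q\subseteq A(t)$, then $G(Q,t+\theta_t)\ge0$.*

*(ii) If $Q\subseteq E(t,\theta_t)$, then $G(Q,t)\ge0$.*

*Proof.* Put $x=t+\theta_t$ in case (i) and $x=t$ in case (ii). We first show that every $l\in Q$ satisfies

$$\tilde c_l\ge\frac x2+p_l+\sum_{k\in Q\setminus\{l\}}p_k\tilde\delta_{kl}. \tag{4}$$

In case (ii), this follows from (2e) and Definition 4. In case (i), it follows from (2d) once we know that

$$\sum_{k\in B(t)}(p_k-t)\tilde z_{kt}\ge\frac{\theta_t-t}{2}.$$

This is trivial if $\theta_t=t$. If $\theta_t>t$, the minimality of $\theta_t$ implies that the values $\tilde z_{kt}$ with $p_k\ge\theta_t$ sum to more than $1/2$, which again gives the inequality.

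We now pair the ordering variables as in [1, Lemma 2]. Multiply (4) by $2p_l$, sum over $l\in Q$, and use (2c). The result is

$$\sum_{l\in Q}p_ld_l\ge x\,p(Q)+p(Q)^2+\sum_{l\in Q}p_l^2 .$$

Since $\max\{x,p_l\}\le x+p_l$, we obtain $G(Q,x)\ge0$. ∎

### B. Structure of a Wait

A wait can make the slack of a prefix negative. We show that this happens only when a long operation is being held back together with a shorter one.

**Lemma 3.** *Let $[\tau,t]$ be a wait, and let $S$ be a prefix of the list of unfinished operations with $G(S,t)<0$. Then $S$ contains a released operation, and the first such operation $L$ has $p_L>t$. Moreover, there are a prefix $Q$ of $S$ with $L\in Q$ and an operation $l\in S\setminus Q$ such that*

$$p_l<p_L,\qquad G(Q,\tau+p_l)<0,\qquad d_k\le\tau+p_l+2p(Q)\ \text{ for all }k\in Q. \tag{5}$$

*Proof.* By Lemma 2(ii), $S$ is not contained in $E(t,\theta_t)$. So $S$ contains a released operation of length at most $\theta_t$. Let $l$ be the first one.

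Suppose $l$ has an unfinished predecessor $k\prec l$. Then $k$ lies in $S$ and comes before $l$. By (1), $r_k+p_k\le r_l<t\le\theta_t$. Thus $k$ is released and has length at most $\theta_t$, contrary to the choice of $l$. Hence $l$ meets the first condition of Definition 2 at time $\tau$.

The machine waits, so $l$ fails the second condition. Let $Q$ be the shortest prefix ending before $l$ with $G(Q,\tau+p_l)<0$. If $Q\subseteq A(t)$, then monotonicity and Lemma 2(i) would give

$$G(Q,\tau+p_l)\ge G(Q,t+\theta_t)\ge0 .$$

Therefore $Q$ contains a released operation. Being a prefix, it contains $L$. Since $L$ comes before $l$, the choice of $l$ gives $p_L>\theta_t\ge\max\{t,p_l\}$.

Finally, let $e$ be the last operation of $Q$ and put $x=\tau+p_l$. By the minimality of $Q$,

$$0>G(Q,x)-G(Q\setminus\{e\},x)=p_e\big(d_e-\max\{x,p_e\}+p_e-2p(Q)\big).$$

Since $\max\{x,p_e\}-p_e\le x$, we get $d_e<x+2p(Q)$. Every $k\in Q$ has $d_k\le d_e$. ∎

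### C. Proof of Theorem 1 and Corollary 1

*Proof of Theorem 1.* The LP has $O(n^2+K)$ variables and $O(n^3+nK)$ constraints. If all unfinished operations have been released, the first of them is admissible. So whenever the machine waits, a later release date exists. Each iteration completes an operation or reaches a new release date, and there are at most $2n$ iterations. Hence the algorithm runs in polynomial time. The first condition of Definition 2 makes the schedule feasible.

Fix an operation $j$ and let $T=\hat C_j$. Suppose, for a contradiction, that $T>d_j$.

**Step 1: The last safe time.** If some operation $k<j$ were unfinished when $j$ starts, the test for $j$ and (3) would give $T\le d_j$. So operations $1,\dots,j-1$ are complete by time $T-p_j$.

For a decision time $x\le T-p_j$, let $S_x$ be the set of operations in $\{1,\dots,j\}$ that are unfinished at $x$. It is a prefix of the list of unfinished operations. Call $x$ *safe* if $G(S_x,x)\ge0$. Time $0$ is safe by Lemma 2(ii), because $A(0)$ contains all operations. Let $s$ be the last safe time.

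No operation $l>j$ runs in $[s,T]$. Indeed, the test for $l$ would make its completion time a safe time later than $s$. Let $I_x$ be the total idle time in $[x,T]$. For every decision time $x\in[s,T-p_j]$, we then have

$$T=x+I_x+p(S_x). \tag{6}$$

If $I_s=0$, then (3) and (6) give $T\le d_j$. So $[s,T]$ contains at least one wait. Let its waits be $[\tau_1,t_1],\dots,[\tau_w,t_w]$, in chronological order.

None of the times $t_i$ is safe, so Lemma 3 applies to each wait with $S=S_{\tau_i}=S_{t_i}$. Let $L_i$ be the first released operation of $S_{\tau_i}$. Then $p_{L_i}>t_i$. Put

$$\pi=p_{L_w},\qquad I=I_s,\qquad P=p(S_s).$$

The operation $L_w$ is unfinished throughout $[s,t_w]$, and

$$\pi>t_w\ge s+I. \tag{7}$$

**Step 2: A potential function.** For $k\le j$, let $y_k=T-d_k$. These numbers are positive because $d_k\le d_j<T$. Define $\Psi(x)=-G(S_x,x)$. Using (6) and $\max\{x,p_k\}=x+(p_k-x)^+$, we get

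$$\Psi(x)=\sum_{k\in S_x}p_k\big(y_k+(p_k-x)^+\big)-I_x\,p(S_x). \tag{8}$$

By the choice of $s$, we have $\Psi(s)\le0$, and $\Psi(x)>0$ at every later decision time $x\le T-p_j$. We will reach a contradiction by showing that $\Psi(s)>0$.

Consider an iteration that occupies $[x,x']\subseteq[s,t_w]$. No term $(p_k-x)^+$ increases with $x$. By (7), the contribution of $L_w$ to the sum in (8) falls by exactly $\pi(x'-x)$ during the iteration.

If the iteration runs an operation $k$, then $k$ leaves the sum and $I_{x'}=I_x\le I$. Hence

$$\Psi(x)-\Psi(x')\ge p_k(y_k+\pi-I)>0. \tag{9}$$

If the iteration is a wait, then $S_{x'}=S_x$ and $I_x-I_{x'}=x'-x$. Hence

$$\Psi(x)-\Psi(x')\ge-(x'-x)(P-\pi). \tag{10}$$

If the iteration beginning at $s$ runs an operation, it ends by time $\tau_1$, and (9) gives $\Psi(s)>0$. We may therefore assume that $s=\tau_1$. Let $Q$ and $l$ be given by Lemma 3 for this first wait, and put $q=p(Q)$. We distinguish two cases.

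**Step 3: The case $q\ge I$.** Let $\rho=P-q-p_l$, which is nonnegative because $l\in S_s\setminus Q$. Since $T=s+I+P$, the inequality $G(Q,s+p_l)<0$ can be written as

$$\sum_{k\in Q}p_k\big(y_k+(p_k-s-p_l)^+\big)>q(I+\rho). \tag{11}$$

For every $k$, we have

$$(p_k-s)^+=(p_k-s-p_l)^++\min\{p_l,(p_k-s)^+\}.$$

Substitute this into (8). Apply (11), and drop the nonnegative terms $p_k\big(y_k+(p_k-s-p_l)^+\big)$ for $k\notin Q$. Using $P=q+\rho+p_l$, we obtain

$$\Psi(s)>(q-I)\rho-Ip_l+\sum_{k\in S_s}p_k\min\{p_l,(p_k-s)^+\}. \tag{12}$$

Let $b$ be a longest operation in $S_s$. Then $p_b\ge p_l$, and $p_b\ge\pi>s+I$ by (7). Its term in the last sum is

$$\min\{p_bp_l,\ p_b(p_b-s)\}\ge Ip_l .$$

Since $(q-I)\rho\ge0$, inequality (12) gives $\Psi(s)>0$.

**Step 4: The case $q<I$.** By (7), $\pi>q$, so $L_w\notin Q$. On the other hand, $L_1\in Q$. Let $h$ be the smallest index with $L_h\notin Q$. Then $2\le h\le w$. Put $a=L_{h-1}$, which belongs to $Q$.

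Since $Q$ is a prefix of $S_s$, every operation of $Q$ comes before $L_h$ in the list. Both $L_1$ and $a$ have been released by time $\tau_h$, and $L_h$ is the first released operation that is unfinished at that time. Hence both $L_1$ and $a$ are processed within $[s,\tau_h]$. They may be the same operation.

The interval $[s,t_w]$ thus contains the processing of $L_1$ and idle time $I$. So $p_{L_1}+I\le t_w<\pi$. Together with (5), this gives

$$d_a\le s+p_l+2q<s+2(p_{L_1}+I)<s+2\pi. \tag{13}$$

The waits in $[s,\tau_h]$ have total length at most $t_{h-1}$, which is less than $p_a$. Sum (9) and (10) over all iterations in $[s,\tau_h]$. Among the positive terms from (9), keep only that of $a$. Since $P\ge\pi$ and $y_a=s+I+P-d_a$,

$$
\begin{aligned}
\Psi(s)&\ge\Psi(\tau_h)+p_a(y_a+\pi-I)-p_a(P-\pi)\\
&=\Psi(\tau_h)+p_a(s+2\pi-d_a).
\end{aligned}
$$

The first term is positive because $\tau_h>s$, and the second is positive by (13). Again $\Psi(s)>0$.

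Every case contradicts $\Psi(s)\le0$. Therefore $\hat C_j\le d_j=2\tilde c_j$ for every operation $j$. This argument used only the feasibility of the LP solution. For an optimal solution, (2a) and Lemma 1 give

$$\sum_Jw_J\max_{k\in J}\hat C_k\le2\sum_Jw_J\tilde f_J\le2\,\mathrm{OPT}.\qquad∎$$

*Proof of Corollary 1.* Both problems are special cases of the model in Section II. Theorem 1 applies when all lengths are positive, and the Appendix reduces the general case to this one. ∎

## VII. Extension to Other Objectives

Steps 2 and 3 of Algorithm 1 never look at the weights. Theorem 1 therefore has a consequence that does not involve any objective.

**Corollary 2.** *Consider a random feasible schedule whose completion times $C_k$ have finite expectations. There is a single feasible schedule in which every operation $k$ completes by time $2\,\mathbb E[C_k]$. The constant 2 cannot be reduced.*

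*Proof.* By Lemma 1 and linearity, the expectation of the LP solution induced by the random schedule is feasible. Apply Theorem 1 to it. For tightness, run $n$ unit operations on one machine in uniformly random order. Each has expected completion time $(n+1)/2$, but in any schedule one of them completes at time $n$ or later. ∎

More generally, let $\phi$ be a nondecreasing and positively homogeneous function of the job completion times. A solution of constraints (2a)–(2f) that minimizes $\phi(f)$ within a factor $\alpha$ is rounded by Algorithm 1 to a $2\alpha$-approximate schedule.

If $\phi$ is the maximum of an explicitly given list of nonnegative weighted sums, the minimization is an LP, and the ratio is 2. If $\phi$ is an $\ell_q$ norm, it is a convex program, and the ratio is $2+\epsilon$.

## VIII. Concluding Remarks

We have shown that the optimal approximation ratio of the non-preemptive concurrent open shop with release dates is 2, unless P = NP. The same algorithm removes the $\epsilon$ from the best known ratio for one machine with release dates and precedence constraints.

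Two questions remain. The first is whether the LP can be replaced by a combinatorial method, as it can without release dates [5]. The second is whether Corollary 2 holds, in the absence of precedence constraints, when each machine is replaced by a bank of identical machines, as in the cluster model of [8]. Our proof uses the fact that at most one long operation can be running at any time, so it does not extend directly.

## References

[1] M. Shafiee and J. Ghaderi, "An improved bound for minimizing the total weighted completion time of coflows in datacenters," arXiv:1704.08357, 2017.

[2] Z.-L. Chen and N. G. Hall, "Supply chain scheduling: Conflict and cooperation in assembly systems," *Operations Research*, vol. 55, 2007.

[3] N. Garg, A. Kumar, and V. Pandit, "Order scheduling models: Hardness and algorithms," in *Proc. FSTTCS*, 2007.

[4] J. Y.-T. Leung, H. Li, and M. Pinedo, "Scheduling orders for multiple product types to minimize total weighted completion time," *Discrete Applied Mathematics*, vol. 155, 2007.

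[5] M. Mastrolilli, M. Queyranne, A. S. Schulz, O. Svensson, and N. A. Uhan, "Minimizing the sum of weighted completion times in a concurrent open shop," *Operations Research Letters*, vol. 38, 2010.

[6] S. Sachdeva and R. Saket, "Optimal inapproximability for scheduling problems via structural hardness for hypergraph vertex cover," in *Proc. CCC*, 2013.

[7] S. Ahmadi, S. Khuller, M. Purohit, and S. Yang, "On scheduling coflows," in *Proc. IPCO*, 2017.

[8] R. Murray, S. Khuller, and M. Chao, "Scheduling distributed clusters of parallel machines: Primal-dual and LP-based approximation algorithms," in *Proc. ESA*, 2016; arXiv:1610.09058.

[9] S. Im, B. Moseley, K. Pruhs, and M. Purohit, "Matroid coflow scheduling," in *Proc. ICALP*, 2019.

[10] A. Lindermayr, Z. Liu, and N. Megow, "Polytope scheduling with groups: Unified models and optimal guarantees," arXiv:2501.17682, 2025.

[11] A. S. Schulz, "Scheduling to minimize total weighted completion time: Performance guarantees of LP-based heuristics and lower bounds," in *Proc. IPCO*, 1996.

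[12] L. A. Hall, A. S. Schulz, D. B. Shmoys, and J. Wein, "Scheduling to minimize average completion time: Off-line and on-line approximation algorithms," *Mathematics of Operations Research*, vol. 22, 1997.

[13] A. S. Schulz and M. Skutella, "Random-based scheduling: New approximations and LP lower bounds," in *Proc. RANDOM*, 1997.

[14] M. Skutella, "A 2.542-approximation for precedence constrained single machine scheduling with release dates and total weighted completion time objective," arXiv:1603.04690, 2016.

[15] R. Sitters and L. Yang, "A $(2+\epsilon)$-approximation for precedence constrained single machine scheduling with release dates and total weighted completion time objective," arXiv:1706.07604, 2017.

[16] S. Jäger and P. Warode, "Simple approximation algorithms for minimizing the total weighted completion time of precedence-constrained jobs," arXiv:2309.12031, 2023.

[17] N. Bansal and S. Khot, "Optimal long code test with one free bit," in *Proc. FOCS*, 2009.

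[18] M. Queyranne, "Structure of a simple scheduling polyhedron," *Mathematical Programming*, vol. 58, 1993.

[19] Y.-A. Kim, "Data migration to minimize the total completion time," *Journal of Algorithms*, vol. 55, 2005.

[20] C. N. Potts, "An algorithm for the single machine sequencing problem with precedence constraints," *Mathematical Programming Study*, vol. 13, 1980.

[21] J. A. Hoogeveen and A. P. A. Vestjens, "Optimal on-line algorithms for single-machine scheduling," in *Proc. IPCO*, 1996.

## Appendix: Operations of Length Zero and a Counterexample

**Operations of length zero.** In the concurrent open shop, a zero entry usually means that the job does not visit the machine, and we simply omit that operation. In other settings, such as [15], an operation of length zero occupies a position in its machine's sequence. The ratio is still exactly 2 in that case.

Scale the data to integers, let $W=\sum_Jw_J$, and replace every zero length by $\eta=1/(2nW+1)$. Keep the sequences of an optimal schedule and start each operation as early as possible. No completion time grows by more than $n\eta$. So Algorithm 1, applied to the modified instance, returns a schedule of cost at most

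$$2\,\mathrm{OPT}+2n\eta W<2\,\mathrm{OPT}+1 .$$

Now restore the zero lengths, keep the sequences found by the algorithm, and again start each operation as early as possible. The cost does not increase, and it becomes an integer. Since $\mathrm{OPT}$ is also an integer, the cost is at most $2\,\mathrm{OPT}$.

**Example 3 (Preemptive relaxations are too weak).** One machine has two long operations of length $8$, both released at time $0$. It also has an urgent unit operation $u$ and $200$ ordinary unit operations, all released at time $3$. Consider the following random preemptive schedule.

1. Choose one long operation uniformly at random. Run it in $[0,3]$ and $[4,9]$, and run $u$ in $[3,4]$.
2. Run the other long operation in $[202,210]$.
3. Fill $[9,202]$ and $[210,217]$ with the ordinary operations, in uniformly random order.

The expected completion time is $4$ for $u$ and $109.5$ for each long operation. For each ordinary operation it is $(193\cdot106+7\cdot214)/200=109.78$. Every convex relaxation that is valid for preemptive schedules accepts these values. Doubling them gives the deadlines $8$, $219$ and $219.56$.

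No non-preemptive schedule meets these deadlines. If a long operation starts before time $3$, then $u$ completes at time $9$ or later. Otherwise the machine is idle until time $3$, and its last operation completes at time $3+217=220$ or later. Hence the guarantee of Theorem 1 for individual operations requires constraints that exclude preemption, as (2d) and (2e) do together.
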